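\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\MM}{\mathsf M}
\newcommand{\EE}{\mathsf E}
\newcommand{\bM}{\mathbf M}
\newcommand{\gn}{\mathfrak{gl}_n}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\spec}[1]{\langle #1\rangle}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Short proofs for $\gn$ series]
{Short proofs of the $\gn$ $q$-binomial, $q$-Gauss and
$q$-Kummer--Thomae--Whipple formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lascoux, Rains and Warnaar found $\gn$ analogues of the $q$-binomial
theorem, the $q$-Gauss sum and the $q$-Kummer--Thomae--Whipple formula.
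We prove all three, in full generality, starting from the definition of
the interpolation Macdonald polynomials. The first follows by conjugating
an eigenvalue equation. The other two follow from the first by cancelling
a matrix against its inverse.
\end{abstract}

\maketitle
\tableofcontents

\part{Interpolation Macdonald Polynomials}

\section{Introduction}

The Newton polynomials with nodes $1,q,q^2,\dots$ may be normalised as
\[
\MM_k(x)=\frac{(x-1)(x-q)\cdots(x-q^{k-1})}{(1-q)(1-q^2)\cdots(1-q^k)}.
\]
With $(z)_\infty=\prod_{j\geq0}(1-zq^j)$, their generating function is
the $q$-binomial theorem
\begin{equation}\label{one}
\sum_{k\geq0}a^k\MM_k(x)=\frac{(a)_\infty}{(ax)_\infty}.
\end{equation}
Three facts account for the shape of this identity.
\begin{enumerate}
\item The operator $\xi f(x)=(1-1/x)f(x/q)+f(x)/x$ is diagonal on the
$\MM_k$, with distinct eigenvalues.
\item The operator $Rf(x)=q^{-1}(x-1)f(x/q)$ takes $\MM_k$ to a multiple
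of $\MM_{k+1}$.
\item Conjugation by $(ax)_\infty$ turns $\xi$ into $\xi-aR$.
\end{enumerate}
They force the coefficient of $a^k$ on the right of \eqref{one} to be a
multiple of $\MM_k$, and the multiple is found by setting $x=q^k$.

Knop \cite{Knop} and Sahi \cite{Sahi96} introduced $n$-variable analogues
$\MM_u$ of these polynomials, and Lascoux, Rains and Warnaar \cite{LRW}
built from them a theory of $\gn$ basic hypergeometric series. Its main
theorems are a $q$-binomial theorem, a $q$-Gauss sum, and a
$q$-Kummer--Thomae--Whipple formula which contains the other two
\cite[Theorems 8.1, 9.1 and 10.1]{LRW}. In \cite{LRW} the first is deduced
from Knop's extra vanishing theorem. The second also needs a limiting case
of a dual form of Sahi's binomial formula \cite{Sahi98}. The third needs a
multiple $q$-Pfaff--Saalsch\"utz sum. This sum rests on the principal
specialisation of $\MM_u$ and on both binomial formulas, and hence on a
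second family of interpolation polynomials and two reciprocity theorems.
Sahi and Stokman \cite{SS} later showed how to derive the dual binomial
formula from the original one. We know of no other shortening of this
route.

Here we show that facts (1)--(3) persist in $n$ variables and prove the
$\gn$ $q$-binomial theorem. The form of extra vanishing used in \cite{LRW}
becomes a corollary. The other two theorems then need just one more input,
the limiting case mentioned above, which takes a few lines to prove. We do
not use the principal specialisation, the second family, reciprocity, the
$q$-Pfaff--Saalsch\"utz sum or even the braid relations.

\medskip

Part~1 proves the background we need, so that no result on Macdonald
polynomials is assumed. Its statements are known. Lemmas~\ref{uniq}
and~\ref{step} and Proposition~\ref{eigen} follow Knop
\cite[Sections 2 and 3]{Knop}. The proof of Proposition~\ref{binom} is
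Okounkov's argument for symmetric polynomials \cite{Okounkov}, whose
nonsymmetric extension he anticipated.

Part~2 contains the new proofs. The work closest to them in method is that
of Garsia and Mellit \cite{GM}. They prove an analogue of \eqref{five}
below for symmetric functions, and they too combine a conjugation formula
with a comparison of leading coefficients.

\section{Compositions}

We work over $\F=\Q(q,t)$. The letters $u,v,w$ denote elements of $\N^n$,
where $\N=\{0,1,\dots\}$. We write $\abs{u}$ for the sum of the parts of
$u$ and $u^+$ for their decreasing rearrangement. The \emph{spectral
vector} $\spec{u}$ has coordinates
\[
\spec{u}_i=q^{u_i}\,t^{\#\{j<i:\,u_j<u_i\}+\#\{j>i:\,u_j\leq u_i\}}.
\]
These are a permutation of the $q^{u_i^+}t^{n-i}$, and they determine $u$.
Let $s_i$ exchange coordinates $i$ and $i+1$, and put
$w^*=(w_2,\dots,w_n,w_1+1)$. Every composition either ends in $0$ or has
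the form $w^*$. The definition gives
\begin{subequations}
\begin{gather}
\spec{(w,0)}=(t\spec{w},1)\quad\text{for $w\in\N^{n-1}$},\label{ga}\\
\spec{w^*}=(\spec{w}_2,\dots,\spec{w}_n,q\spec{w}_1),\label{gb}\\
s_i\spec{w}=\spec{s_iw}\ \text{ if $w_i\neq w_{i+1}$},\qquad
\spec{w}_i=t\spec{w}_{i+1}\ \text{ if $w_i=w_{i+1}$}.\label{gc}
\end{gather}
\end{subequations}

We regard $(z)_\infty$ as the power series in $z$ with constant term $1$
such that $(z)_\infty=(1-z)(qz)_\infty$. For $x=(x_1,\dots,x_n)$ put
\[
(z)_k=\prod_{j=0}^{k-1}(1-zq^j),\qquad
(z)_u=\prod_{i=1}^n(zt^{1-i})_{u_i^+},\qquad
\Pi(x)=\prod_{i=1}^n(x_i)_\infty,
\]
and abbreviate $(y)_u(z)_u$ to $(y,z)_u$. Then
\begin{equation}\label{poch}
(zt^{n-1})_u=\frac{\Pi(z\spec{0})}{\Pi(z\spec{u})}.
\end{equation}
This is a polynomial in $z$ of degree $\abs{u}$. We denote its leading
coefficient by $m_u$. In the notation of \cite{LRW},
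$m_u=\tau_u t^{(n-1)\abs{u}}$.

\section{Interpolation Macdonald polynomials}

Operators are written before their arguments, which reverses the order of
products in \cite{LRW}. Let $\omega f(x)=f(x_n/q,x_1,\dots,x_{n-1})$.
By \eqref{gb},
\begin{equation}\label{om}
(\omega f)(\spec{w^*})=f(\spec{w}).
\end{equation}

\begin{lemma}\label{uniq}
A polynomial $f$ of degree at most $r$ that vanishes at all $\spec{w}$
with $\abs{w}\leq r$ is zero.
\end{lemma}

\begin{proof}
We use induction on $n+r$, the cases $n=0$ and $r=0$ being trivial. By
\eqref{ga} and induction, $f$ vanishes on the hyperplane $x_n=1$. Hence
$f=(x_n-1)\omega g$ with $\deg g\leq r-1$. By \eqref{om},
$f(\spec{w^*})=(q\spec{w}_1-1)g(\spec{w})$, so $g=0$ by induction.
\end{proof}

The lemma involves as many points as monomials. There is therefore a
unique polynomial $\MM_u(x)$ of degree at most $\abs{u}$ such that
\begin{equation}\label{Mdef}
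\MM_u(\spec{w})=m_u\delta_{uw}\qquad\text{for $\abs{w}\leq\abs{u}$}.
\end{equation}
Let $\EE_u(x)$ be its homogeneous component of degree $\abs{u}$. By
triangularity the $\MM_u$ with $\abs{u}\leq r$ are a basis of the
polynomials of degree at most $r$, and hence so are the $\EE_u$. The
$\MM_u$ with $\abs{u}=r$ are a basis of
\[
V_r=\{f\in\F[x]:\ \deg f\leq r,\ f(\spec{w})=0\text{ for }\abs{w}<r\}.
\]

For $1\leq i<n$ define an operator on Laurent polynomials by
\[
T_if=tf+\frac{tx_{i+1}-x_i}{x_{i+1}-x_i}\,(s_if-f).
\]
It commutes with multiplication by functions symmetric in $x_i,x_{i+1}$,
and it sends $1$ to $t$ and $x_{i+1}$ to $x_i$. Checking on $1$ and $x_i$
thus gives
\begin{equation}\label{Tinv}
T_i^{-1}=t^{-1}(T_i+1-t)=t^{-1}x_i^{-1}T_i\,x_{i+1}.
\end{equation}
The operators $T_i^{\pm1}$ and $\omega^{\pm1}$ preserve the homogeneous
polynomials of each degree.

Say that an operator $A$ has \emph{step} $k$ if each value
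$(Af)(\spec{w})$ is a linear combination, with coefficients independent of
$f$, of the values $f(\spec{u})$ with $\abs{u}=\abs{w}+k$. An empty
combination is zero. Steps add under composition.

\begin{lemma}\label{step}
The operators $x_i^{\pm1}$ and $T_i^{\pm1}$ have step $0$, the operator
$\omega^{-1}$ has step $1$, and $(x_n-1)\omega$ has step $-1$.
\end{lemma}

\begin{proof}
By \eqref{gc}, either $s_i\spec{w}=\spec{s_iw}$ or the coefficient of
$s_if$ in $T_if$ vanishes at $\spec{w}$. With \eqref{Tinv} this settles
$T_i^{\pm1}$. The last two claims follow from \eqref{om} and the vanishing
of $x_n-1$ at $\spec{w}$ when $w_n=0$.
\end{proof}

For a Laurent polynomial $p$ in $x_n$ and $1\leq i\leq n$, let
\[
H_i(p)=t^{1-i}\,T_i^{-1}\cdots T_{n-1}^{-1}\;p\,\omega\;T_1\cdots T_{i-1}.
\]
The operators of Cherednik and Knop, and the analogue of $R$, are
\[
Y_i=H_i(1)^{-1},\qquad
\Xi_i=H_i(1-x_n^{-1})+x_i^{-1},\qquad
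R_i=q^{-1}H_i(x_n-1).
\]
By Lemma~\ref{step}, $Y_i$ has step $1$, while $\Xi_i-x_i^{-1}$ and $R_i$
have step $-1$. Since $R_i$ preserves polynomials and raises their degree
by at most one,
\begin{equation}\label{raise}
R_iV_r\subseteq V_{r+1}.
\end{equation}

\begin{proposition}[Knop]\label{eigen}
We have $\Xi_i\MM_u=\spec{u}_i^{-1}\MM_u$ and
$Y_i\EE_u=\spec{u}_i\EE_u$.
\end{proposition}

The second equation identifies $\EE_u$ as a nonsymmetric Macdonald
polynomial.

\begin{proof}
By \eqref{Tinv}, $T_j^{-1}x_{j+1}^{-1}=t^{-1}x_j^{-1}T_j$, so that
\begin{equation}\label{split}
\Xi_i=Y_i^{-1}+x_i^{-1}
\bigl(1-t^{1-n}T_i\cdots T_{n-1}\,\omega\,T_1\cdots T_{i-1}\bigr).
\end{equation}
Let $\rho_jf=f(y_1,\dots,y_{j-1},0,y_j,\dots,y_{n-1})$. On polynomials,
$\rho_jT_j=t\rho_{j+1}$ and $\rho_n\omega=\rho_1$. Hence $\rho_i$
annihilates the bracket in \eqref{split}. The second term of \eqref{split}
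therefore preserves polynomials and lowers their degree.

Thus $\Xi_i\MM_u$ is a polynomial of degree at most $\abs{u}$. As
$\Xi_i-x_i^{-1}$ has step $-1$, its value at $\spec{w}$ for
$\abs{w}\leq\abs{u}$ is $\spec{w}_i^{-1}m_u\delta_{uw}$.
Lemma~\ref{uniq} gives the first equation. Its component of degree
$\abs{u}$ gives the second.
\end{proof}

The next lemma serves only to match our definitions with those of
\cite{LRW} and to justify dividing by $\EE_u(\spec{0})$. A square
$s=(i,j)$ of $u$, where $1\leq j\leq u_i$, has arm $a(s)=u_i-j$ and leg
\[
l(s)=\#\{k>i:\,j\leq u_k\leq u_i\}+\#\{k<i:\,j\leq u_k+1\leq u_i\}.
\]

\begin{lemma}
The coefficient of $x^u$ in $\MM_u$ is
$\prod_{s\in u}t^{l(s)}/(1-q^{a(s)+1}t^{l(s)})$, as it is in \cite{LRW}.
Moreover $\EE_u(\spec{0})\neq0$.
\end{lemma}

\begin{proof}
By \eqref{poch}, $m_{(w,0)}=t^{\abs{w}}m_w$ and
$m_{w^*}=-\spec{w}_1m_w$. Hence \eqref{Mdef} gives
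\[
\MM_{(w,0)}(ty,1)=t^{\abs{w}}\MM_w(y),\qquad
\MM_{w^*}=\frac{\spec{w}_1}{1-q\spec{w}_1}\,(x_n-1)\,\omega\MM_w.
\]
So the coefficient is unchanged by $w\mapsto(w,0)$. Under $w\mapsto w^*$
it is multiplied by $t^l/(1-q^{w_1+1}t^l)$, where
$\spec{w}_1=q^{w_1}t^l$. The product obeys the same rules. Indeed,
appending a zero changes no arm or leg. In passing to $w^*$, the moves
$(i,j)\mapsto(i-1,j)$ for $i>1$ and $(1,j)\mapsto(n,j+1)$ preserve arms
and legs, and the new square $(n,1)$ has arm $w_1$ and leg $l$.

The proof of Lemma~\ref{uniq} remains valid at $t=1$. By Cramer's rule
$\MM_u$ is regular there, and by uniqueness it becomes a nonzero multiple
of $\prod_i(x_i-1)\cdots(x_i-q^{u_i-1})$. Thus $\EE_u(\spec{0})$ is
nonzero at $t=1$.
\end{proof}

\section{The function $\EE_{u/v}(a,b)$}

Sahi's generalised $q$-binomial coefficients \cite{Sahi98} are
\[
\qbin{u}{v}=\frac{\MM_v(\spec{u})}{m_v}.
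\]
The following is the limiting case of the dual binomial formula mentioned
in the introduction \cite[Corollary 4.5]{LRW}.

\begin{proposition}\label{binom}
For $u\in\N^n$,
\[
\frac{\EE_u(x)}{\EE_u(\spec{0})}
=\sum_v\qbin{u}{v}\frac{\MM_v(x)}{\EE_v(\spec{0})}.
\]
\end{proposition}

\begin{proof}
The $Y_i$ commute on $\F[x]$, being diagonal on the $\EE_u$. Define
\[
\ell_v(f)=\bigl(\MM_v(Y_1,\dots,Y_n)f\bigr)(\spec{0}),
\quad\text{so that}\quad
\ell_v(\EE_u)=\MM_v(\spec{u})\EE_u(\spec{0}).
\]
In particular $\ell_v$ kills all polynomials of degree less than
$\abs{v}$. For $\abs{u}\leq\abs{v}$ we thus have
$\ell_v(\MM_u)=\ell_v(\EE_u)=\delta_{uv}m_v\EE_v(\spec{0})$. Since each
$Y_i$ has step $1$, $\ell_v(f)$ is a combination of the values
$f(\spec{w})$ with $\abs{w}\leq\abs{v}$. Hence $\ell_v(\MM_u)=0$ for
$\abs{u}>\abs{v}$. The coefficient of $\MM_v$ in any polynomial $f$ is
therefore $\ell_v(f)/(m_v\EE_v(\spec{0}))$. Take $f=\EE_u$.
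\end{proof}

We use matrices indexed by $\N^n$ that are \emph{triangular}, in the sense
that the $(u,v)$ entry vanishes unless $u=v$ or $\abs{u}>\abs{v}$. The two
basic ones are
\[
B(a)_{uv}=a^{\abs{u}-\abs{v}}\qbin{u}{v},\qquad
D(a)_{uv}=(a)_u\,\delta_{uv}.
\]
The matrix $B(a)$ has unit diagonal and so is invertible.

Following \cite[Definition 6.1]{LRW}, expand
$\MM_u(ax)=\sum_vc_{uv}(a,b)\MM_v(bx)$ and put
\[
\EE_{u/v}(a,b)=\frac{\EE_v(\spec{0}/a)}{\EE_u(\spec{0}/b)}\,c_{uv}(a,b).
\]
Write $\EE(a,b)$ for the matrix with these entries. The next statement is
the matrix form of \cite[Corollary 6.3]{LRW}.

\begin{corollary}\label{conn}
We have $\EE(a,b)=B(b)^{-1}B(a)$.
\end{corollary}

\begin{proof}
Let $C(a)$ be the column vector with the linearly independent entries
$a^{\abs{u}}\MM_u(x/a)/\EE_u(\spec{0})$. After $x\mapsto x/ab$, the
definition reads $C(b)=\EE(a,b)C(a)$. After $x\mapsto x/a$,
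Proposition~\ref{binom} says that $B(a)C(a)$ has entries
$\EE_u(x)/\EE_u(\spec{0})$. Hence $B(a)C(a)=B(b)C(b)$.
\end{proof}

\part{$\gn$ Basic Hypergeometric Series}

As in \cite{LRW}, the series below are formal. They are power series in
$a$ (in $a$ and $b$ in Section~\ref{secG}) whose coefficients are
polynomials in $x$, and operators act coefficientwise. Every matrix that
we apply to a row vector is triangular, with $(u,v)$ entry of order at
least $\abs{u}-\abs{v}$. Such products are defined and associative,
because finitely many terms contribute to each order.

\section{The $\gn$ $q$-binomial theorem}

The identity \eqref{one} is the case $n=1$, $v=0$ of the following result.

\begin{theorem}[$\gn$ $q$-binomial theorem]\label{thmB}
For $v\in\N^n$,
\begin{equation}\label{qbt}
\sum_u a^{\abs{u}-\abs{v}}\qbin{u}{v}\MM_u(x)
=\MM_v(x)\,\frac{\Pi(a\spec{v})}{\Pi(ax)}.
\end{equation}
\end{theorem}

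Let $\bM$ be the row vector with entries $\MM_u(x)$. By \eqref{poch} the
theorem may be written as
\begin{equation}\label{row}
\bM B(a)=\frac{\Pi(a\spec{0})}{\Pi(ax)}\,\bM D(at^{n-1})^{-1}.
\end{equation}

\begin{proof}
Write $G=\sum_{k\geq0}a^kG_k$ for the right side of \eqref{qbt}.
Multiplication by $\Pi(ax)$ commutes with each $T_j$, and
$\omega\,\Pi(ax)=\Pi(ax)(1-ax_n/q)\,\omega$. Since
\[
(1-x_n^{-1})(1-ax_n/q)=(1-x_n^{-1})-aq^{-1}(x_n-1),
\]
we get
\[
\Pi(ax)^{-1}\,\Xi_i\,\Pi(ax)=\Xi_i-aR_i.
\]
Proposition~\ref{eigen} now gives $(\Xi_i-aR_i)G=\spec{v}_i^{-1}G$, and so
\begin{equation}\label{rec}
\bigl(\Xi_i-\spec{v}_i^{-1}\bigr)G_k=R_iG_{k-1}
\qquad(k\geq1,\ 1\leq i\leq n).
\end{equation}

We claim that $G_k\in V_{\abs{v}+k}$. This holds for $G_0=\MM_v$. If it
holds for $G_{k-1}$, the right side of \eqref{rec} lies in
$V_{\abs{v}+k}$ by \eqref{raise}. The operator on the left multiplies
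$\MM_u$ by $\spec{u}_i^{-1}-\spec{v}_i^{-1}$, which is nonzero for some
$i$ unless $u=v$. Hence $G_k\in V_{\abs{v}+k}+\F\MM_v$. But
$G(\spec{v})=m_v$ does not depend on $a$, so $G_k(\spec{v})=0$ and
$\MM_v$ does not occur. This proves the claim.

It follows that
$G=\sum_{\abs{u}\geq\abs{v}}g_u\,a^{\abs{u}-\abs{v}}\MM_u$ with
$g_u\in\F$. Set $x=\spec{w}$, where $\abs{w}\geq\abs{v}$. By \eqref{poch},
\begin{equation}\label{eval}
(at^{n-1})_v\sum_{\abs{v}\leq\abs{u}\leq\abs{w}}
g_u\,a^{\abs{u}-\abs{v}}\MM_u(\spec{w})
=(at^{n-1})_w\,\MM_v(\spec{w}).
\end{equation}
The coefficient of $a^{\abs{w}}$ is $m_vg_wm_w$ on the left and
$m_w\MM_v(\spec{w})$ on the right. Thus $g_w=\qbin{w}{v}$.
\end{proof}

We record two consequences. The first is the part of Knop's extra
vanishing theorem from which \cite{LRW} starts. It is not needed below.

\begin{corollary}
If $\qbin{w}{v}\neq0$ then $v_i^+\leq w_i^+$ for all $i$.
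\end{corollary}

\begin{proof}
By \eqref{eval}, the polynomial $(at^{n-1})_v$ divides $(at^{n-1})_w$.
Compare their zeros.
\end{proof}

\begin{corollary}\label{comm}
We have $B(a)B(b)=B(b)B(a)$.
\end{corollary}

\begin{proof}
In the coefficient of $a^k$ in \eqref{qbt}, keep the terms of degree
$\abs{v}+k$ in $x$. This gives the Euler sum of Baker and Forrester
\cite{BF},
\[
\sum_uB(a)_{uv}\EE_u(x)=\frac{\EE_v(x)}{\Pi(ax)}.
\]
So $B(a)$ is the matrix, in the basis $\EE_u$, of a multiplication
operator.
\end{proof}

\section{The $\gn$ $q$-Gauss sum}\label{secG}

In terms of Newton polynomials, Heine's $q$-Gauss sum
\cite[(II.8)]{GR} is
\[
\sum_{k\geq0}a^k\frac{(b/a)_k}{(b)_k}\,\MM_k(x)
=\frac{(a,bx)_\infty}{(b,ax)_\infty}.
\]

\begin{theorem}[$\gn$ $q$-Gauss sum]
For $v\in\N^n$,
\[
\sum_u\frac{(bt^{n-1})_v}{(bt^{n-1})_u}\,\EE_{u/v}(a,b)\,\MM_u(x)
=\MM_v(x)\,\frac{\Pi(a\spec{v})\,\Pi(bx)}{\Pi(b\spec{v})\,\Pi(ax)}.
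\]
\end{theorem}

\begin{proof}
By \eqref{row} and Corollary~\ref{conn},
\[
\frac{\Pi(b\spec{0})}{\Pi(bx)}\,\bM D(bt^{n-1})^{-1}\EE(a,b)
=\bM B(b)B(b)^{-1}B(a)=\bM B(a).
\]
Take the entry indexed by $v$, and apply \eqref{qbt} and \eqref{poch}.
\end{proof}

\section{The $\gn$ $q$-Kummer--Thomae--Whipple formula}

For $abc=de$, the $q$-Kummer--Thomae--Whipple formula
\cite[(III.9)]{GR} reads
\[
\sum_{k\geq0}a^k\frac{(b,c)_k}{(d,e)_k}\,\MM_k(x)
=\frac{(a,ex)_\infty}{(e,ax)_\infty}
\sum_{k\geq0}e^k\frac{(d/b,d/c)_k}{(d,a)_k}\,\MM_k(x).
\]
In its $\gn$ analogue we adjoin $b,c,d$ to $\F$ and regard $e$ as the
multiple $abc/d$ of the series variable $a$.

\begin{theorem}[$\gn$ $q$-Kummer--Thomae--Whipple formula]\label{thmK}
For $v\in\N^n$ and $abc=de$,
\begin{multline*}
\sum_u\frac{(b)_u}{(d,et^{n-1})_u}\,\EE_{u/v}(a,ac)\,\MM_u(x)\\
=\frac{(b)_v}{(d/c)_v}\,
\frac{\Pi(a\spec{0})\,\Pi(ex)}{\Pi(e\spec{0})\,\Pi(ax)}
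\sum_u\frac{(d/c)_u}{(d,at^{n-1})_u}\,\EE_{u/v}(e,ac)\,\MM_u(x).
\end{multline*}
\end{theorem}

Before the proof we evaluate Theorem~\ref{thmB} at the spectral vectors.
Let $\nabla$ be the diagonal matrix with entries $m_u$. At $x=\spec{w}$
the vector $\bM$ becomes row $w$ of $B(1)\nabla$, and the scalar in
\eqref{row} becomes $(at^{n-1})_w$. Hence
\[
B(1)\nabla B(a)=D(at^{n-1})B(1)\nabla D(at^{n-1})^{-1}.
\]
Put $y=at^{n-1}$ and $\widetilde B(y)=\nabla B(yt^{1-n})\nabla^{-1}$.
Multiply on the right by $\nabla^{-1}$, and conjugate by the diagonal
matrix with entries $z^{\abs{u}}$. The result is the five-term relation
\begin{equation}\label{five}
D(y)B(z)D(y)^{-1}=B(z)\widetilde B(yz),
\end{equation}
a matrix form of \cite[(8.5)]{LRW}. Each entry involves only a finite sum,
so \eqref{five} is an identity of rational functions. It holds for every
$y$ for which $D(y)$ is invertible.

\begin{proof}[Proof of Theorem~\ref{thmK}]
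Put $h=ac$, so that $b=de/h$ and $d/c=da/h$. For $(y,z)$ equal to $(a,e)$
or $(e,a)$, let
\[
K(y,z)=B(z)\,D(d)^{-1}D(dz/h)\,\EE(y,h)\,D(dz/h)^{-1}.
\]
By \eqref{row}, the entry of $\bM K(y,z)$ indexed by $v$ is
\[
\frac{1}{(dz/h)_v}\,\frac{\Pi(z\spec{0})}{\Pi(zx)}
\sum_u\frac{(dz/h)_u}{(d,zt^{n-1})_u}\,\EE_{u/v}(y,h)\,\MM_u(x).
\]
It thus suffices to show that $K(a,e)=K(e,a)$. Insert
$\EE(y,h)=B(h)^{-1}B(y)$ and apply \eqref{five} to each of the three
factors $B$:
\begin{align*}
D(d)K(y,z)
&=B(z)\widetilde B(dz)\cdot\bigl(B(h)\widetilde B(dz)\bigr)^{-1}
\cdot B(y)\widetilde B(dyz/h)\\
&=B(z)B(h)^{-1}B(y)\,\widetilde B(dyz/h).
\end{align*}
By Corollary~\ref{comm} this is symmetric in $y$ and $z$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BF}
T.~H. Baker and P.~J. Forrester,
\emph{Isomorphisms of type $A$ affine Hecke algebras and multivariable
orthogonal polynomials},
Pacific J. Math. \textbf{194} (2000), 19--41.

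\bibitem{GM}
A.~Garsia and A.~Mellit,
\emph{Five-term relation and Macdonald polynomials},
J. Combin. Theory Ser. A \textbf{163} (2019), 182--194; arXiv:1604.08655.

\bibitem{GR}
G.~Gasper and M.~Rahman,
\emph{Basic Hypergeometric Series}, second edition,
Cambridge University Press, 2004.

\bibitem{Knop}
F.~Knop,
\emph{Symmetric and non-symmetric quantum Capelli polynomials},
Comment. Math. Helv. \textbf{72} (1997), 84--100; arXiv:q-alg/9603028.

\bibitem{LRW}
A.~Lascoux, E.~M. Rains and S.~O. Warnaar,
\emph{Nonsymmetric interpolation Macdonald polynomials and $\gn$ basic
hypergeometric series},
Transform. Groups \textbf{14} (2009), 613--647.
Numbering follows arXiv:0807.1351.

\bibitem{Okounkov}
A.~Okounkov,
\emph{A remark on Fourier pairing and binomial formula for Macdonald
polynomials},
Funct. Anal. Appl. \textbf{36} (2002), 134--139; arXiv:math/0110269.

\bibitem{Sahi96}
S.~Sahi,
\emph{Interpolation, integrality, and a generalization of Macdonald's
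polynomials},
Internat. Math. Res. Notices (1996), no.~10, 457--471.

\bibitem{Sahi98}
S.~Sahi,
\emph{The binomial formula for nonsymmetric Macdonald polynomials},
Duke Math. J. \textbf{94} (1998), 465--477.

\bibitem{SS}
S.~Sahi and J.~Stokman,
\emph{Some remarks on non-symmetric interpolation Macdonald polynomials},
arXiv:1901.04852.

\end{thebibliography}

\end{document}
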